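\documentclass{amsart}
\usepackage{amssymb}

\title{Flip products, tight sets, and bilinear systems with one solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\rk{\operatorname{rk}}
\def\cl{\operatorname{cl}}
\def\Vol{\mathrm{Vol}}
\def\eps{\varepsilon}
\def\pt{\diamond}

\begin{document}

\begin{abstract}
The flip product of two matroids is the intersection number of the Bergman fan
of one with the negative of the Bergman fan of the other. It counts solutions
of bilinear systems, and it specializes to the beta invariant, to mixed volumes
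of coordinate simplices and their negatives, and to realization numbers of
rigid graphs. We determine when the flip product equals $1$, for arbitrary
matroids, realizable or not. The criterion can be checked in polynomial time.
It is derived from a product formula over tight sets, which also gives a sharp
binomial lower bound in terms of girths. We construct arbitrarily large
irreducible pairs with flip product $2$, and we show that the lower bound
conjectured by Jackson and Owen for graphs fails for matroids by an exponential
factor.
\end{abstract}

\maketitle

\section{Introduction}

The {\it flip product\/} $M*N$ of two matroids on a set $E$ is the number of
points in which the Bergman fan of $M$ meets a generic translate of the
negative of the Bergman fan of $N$. When $M$ and $N$ come from linear spaces
$L,L'\subseteq\C^E$, it is the number of solutions, up to scaling, of the
bilinear system
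\begin{equation}
\label{eq:system}
x\in L,\qquad y\in L',\qquad x_e\,y_e=\lambda_e\ \textrm{ for all }e\in E,
\end{equation}
with generic right-hand side. This invariant was introduced by Clarke, Dewar,
Gallet, Grasegger, Green Tripp, and Smith~\cite{CDG}. For graphs it goes back
to Capco, Gallet, Grasegger, Koutschan, Lubbes, and Schicho~\cite{CGG}.

Several familiar numbers are flip products. Among them are Crapo's {\it beta
invariant}, the normalized {\it mixed volumes\/} of coordinate simplices and
their negatives, and the {\it Laman numbers}, which count complex realizations
of minimally rigid graphs in the plane.

The first two questions about such a count are when it is $0$ and when it is
$1$. The first has been answered by a Hall-type condition on ranks; see
D.~I.~Bernstein~\cite{BeD} for linear spaces, and also~\cite{ADT,CDG}. The
second asks when the system~\eqref{eq:system}, with the smallest possible
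number of equations, determines its unknowns. We know of answers only in
special cases. Brylawski~\cite{Bry} proved that the beta invariant equals $1$
exactly for series-parallel networks. Postnikov~\cite{Pos} proved that the
normalized mixed volume of coordinate simplices equals $1$ under his {\it
dragon marriage condition}, and $0$ otherwise. Esterov and Gusev~\cite{EG}
described all tuples of lattice polytopes of mixed volume $1$, which covers
the linear spaces cut out by generic equations with prescribed supports. The
recursion of~\cite{CDG} computes every flip product, but it sums over subsets
of $E$ and does not describe the pairs with a given value.

In this paper we answer the second question for all pairs of matroids. Call a
set {\it tight\/} if it gives equality in the Hall-type condition. We show
that $M*N=1$ exactly when the condition holds and every tight set with more
than one element splits into smaller tight sets that are skew in one of the
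two matroids. Equivalently, the pair can be shrunk to a single element by
merging parallel elements. For linear spaces this means that~\eqref{eq:system}
has a unique solution only when it can be solved by imposing one linear
equation at a time.

The proof has two parts. The first is a {\it product formula\/} that factors
$M*N$ along any tight set. It is obtained by letting the translation vector be
almost constant on this set. Factorizations of this kind are familiar for
mixed volumes, for the beta invariant~\cite{Bry}, and for rigid
graphs~\cite{JO}. The second part deals with {\it irreducible\/} pairs, to
which the product formula does not apply. Here we send one coordinate of the
translation vector to infinity, an idea taken from~\cite{CGG,CDG}, and we show
that two of the resulting terms are always positive.

The same argument gives a lower bound for $M*N$ by a binomial coefficient,
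which is attained by uniform matroids. It is related to the vanishing
criterion in the way that M.~Hall's bound~\cite{Hal} on the number of
transversals is related to the marriage theorem. We do not classify flip
products larger than $1$. We show that already for the value $2$ there are
infinitely many irreducible pairs.

The sections are arranged as follows. In Section~\ref{sec:flip}, we define
flip products and recall some examples. In Section~\ref{sec:tight}, we state
the criterion (Theorem~\ref{th:one}) and the binomial bound
(Theorem~\ref{th:girth}). In Section~\ref{sec:product}, we prove the product
formula (Theorem~\ref{th:product}). In Section~\ref{sec:irreducible}, we treat
irreducible pairs and prove the bound. In Section~\ref{sec:one}, we prove the
criterion and apply it to bilinear systems. In Section~\ref{sec:larger}, we
discuss larger values and the conjecture of Jackson and Owen. The Appendix
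contains the elementary properties of Bergman fans that we need.

Throughout, $E$ is a nonempty set of size $n$. We write $\rk_M$ and $\cl_M$
for rank and closure in a matroid $M$, and $M|X$, $M\setminus e$, $M/e$ for
restriction, deletion, and contraction; see~\cite{Oxl}. Sets $X_1,\dots,X_t$
are {\it skew\/} in $M$ if the rank of their union is the sum of their ranks.

\section{Bergman fans and flip products}
\label{sec:flip}

\begin{definition}
The {\it Bergman fan\/} of a matroid $M$ on $E$ is
$$
\Sigma_M:=\{x\in\R^E\mid \{e\mid x_e\geq t\}\textrm{ is a flat of $M$, for all }
t\in\R\};
$$
see Ardila and Klivans~\cite{AK}. It is empty if $M$ has a loop. The {\it
layers\/} of a vector $x$ are its nonempty level sets.
\end{definition}

The set $\Sigma_M$ is closed, and it is invariant under positive scaling and
under adding constants. A vector $x\in\Sigma_M$ takes at most $\rk_M(X)$
values on any set $X$, because it defines a chain of flats in $M|X$. We call
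$x$ {\it complete\/} if it has exactly $\rk M$ layers.

\begin{definition}
A pair $(M,N)$ of matroids on $E$ is {\it square\/} if $\rk M+\rk N=n+1$. A
{\it solution\/} for $w\in\R^E$ is a pair $(x,y)\in\Sigma_M\times\Sigma_N$
with $x+y=w$, where we identify $(x,y)$ with $(x+c,y-c)$ for constants $c$. We
call $w$ {\it generic\/} if no nontrivial combination of its coordinates with
coefficients $0,\pm1$ vanishes.
\end{definition}

Let $G(x,y)$ be the bipartite graph whose vertices are the layers of $x$ and
the layers of $y$, and in which each $e\in E$ is an edge joining the two
layers that contain it.

\begin{lemma}
\label{lem:tree}
Let $(x,y)$ be a solution of a square pair for a generic $w$. Then $x$ and $y$
are complete, and $G(x,y)$ is a tree. There are only finitely many solutions
for $w$.
\end{lemma}

\begin{proof}
The alternating sum of the $w_e$ along a cycle of $G(x,y)$ would be zero. So
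$G(x,y)$ is a forest with $n$ edges and at most $\rk M+\rk N=n+1$ vertices.
Hence it is a tree with exactly $n+1$ vertices. Since the tree is connected,
the solution is determined by $w$ and the layers.
\end{proof}

Bergman fans are balanced, with all weights equal to $1$. The lattice indices
in the fan displacement rule of Fulton and Sturmfels~\cite{FS} are also $1$ in
our situation, because the incidence matrix of a tree is totally unimodular.
This gives the following standard fact; see~\cite[Section~3.6]{MS}
and~\cite{CDG}.

\begin{proposition}
For a square pair $(M,N)$, the number of solutions is the same for all generic
$w$.
\end{proposition}

This number is the {\it flip product\/} $M*N$. For example, if $M$ is loopless
of rank $1$ and $N$ is free, then $x$ is constant and $y$ is arbitrary, so
$M*N=1$.

The matroid of a subspace $L\subseteq\C^E$ is the matroid of the coordinate
functions on $L$. The next theorem is used only in the applications and
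examples.

\begin{theorem}
\label{th:linear}
{\rm \cite{CDG}; cf.~\cite[Section~3.6]{MS}} \
Suppose that the matroids $M,N$ of two subspaces $L,L'\subseteq\C^E$ form a
square pair. Then, for generic $\lambda\in\C^E$, the system~\eqref{eq:system}
has exactly $M*N$ solutions, up to the scaling $(x,y)\mapsto(cx,y/c)$.
\end{theorem}

\begin{example}
Let $I_1,\dots,I_a,J_1,\dots,J_b\subseteq E$, where $a+b=n-1$. Let $L$ and
$L'$ be cut out by generic linear forms supported on the $I_i$ and on the
$J_j$, respectively, and suppose that they have dimensions $n-a$ and $n-b$. By
D.~N.~Bernstein's theorem~\cite{Ber},
$$
M*N=(n-1)!\,\Vol(\Delta_{I_1},\dots,\Delta_{I_a},
-\Delta_{J_1},\dots,-\Delta_{J_b}),
$$
where $\Delta_I$ is the convex hull of the coordinate vectors indexed by $I$.
For $b=0$, this is the linear system from which Postnikov~\cite{Pos} obtained
the dragon marriage condition.
\end{example}

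\begin{example}
\label{ex:beta}
Let $K$ be a matroid on $E\cup\{0\}$ in which $0$ is neither a loop nor a
coloop, and let $K^*$ be its dual. Then
\begin{equation}
\label{eq:beta}
(K\setminus0)*(K^*\setminus0)=\beta(K).
\end{equation}
Here $\beta(K)=|\chi_K'(1)|$, where $\chi_K$ is the characteristic polynomial.
This is a theorem of Ardila, Eur, and Penaguiao~\cite{AEP}; see
also~\cite{CDG}.
\end{example}

\begin{example}
\label{ex:laman}
Let $M$ be the cycle matroid of a minimally rigid graph with at least $3$
vertices. Then $M*M$ is twice the number of realizations of this graph in the
complex plane with generic edge lengths, counted up to
congruence~\cite{CGG,CDG}.
\end{example}

\section{Tight sets}
\label{sec:tight}

\begin{definition}
The {\it surplus\/} of a nonempty set $X\subseteq E$ is
$$
\sigma(X):=\rk_M(X)+\rk_N(X)-|X|-1.
$$
We call $X$ {\it tight\/} if $\sigma(X)=0$. A square pair is {\it draconian\/}
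if $\sigma(X)\geq0$ for all nonempty $X$.
\end{definition}

The word is borrowed from~\cite{Pos}, since this is a form of the dragon
marriage condition for two matroids. In a draconian pair both matroids are
loopless, all singletons are tight, and so is $E$. The restriction of a
draconian pair to a tight set is draconian.

The following criterion is known~\cite{BeD,ADT,CDG}. A proof comes out of our
argument in Section~\ref{sec:irreducible}.

\begin{theorem}
\label{th:zero}
A square pair has $M*N>0$ if and only if it is draconian.
\end{theorem}

To state the main result we need two more notions.

\begin{definition}
A {\it splitting\/} of a tight set is a partition of it into two or more tight
sets that are skew in $M$ or skew in $N$. A {\it splitting tree\/} is a rooted
tree of tight sets such that the root is $E$, the leaves are singletons, and
the children of each non-leaf node form a splitting of that node.
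\end{definition}

For a loopless matroid $M$ and a nonempty set $X\subseteq E$, add
$\rk_M(X)-1$ new points freely to the flat spanned by $X$, and contract them.
The resulting iterated principal truncation~\cite[Chapter~7]{Oxl} is the
matroid on $E$ with the rank function
\begin{equation}
\label{eq:trunc}
Y\longmapsto\min\bigl(\rk_M(Y),\ \rk_M(Y\cup X)-\rk_M(X)+1\bigr).
\end{equation}
It is loopless, and $X$ has rank $1$ in it.

\begin{definition}
Let $M_X$ be the matroid on $\bar E=(E\setminus X)\cup\{\pt\}$ obtained from
this truncation by keeping just one element of $X$, renamed $\pt$. We say that
the pair $(M_X,N_X)$ is obtained from $(M,N)$ by {\it merging\/} $X$.
\end{definition}

\begin{theorem}
\label{th:one}
For a square pair $(M,N)$ of loopless matroids, the following conditions are
equivalent:
\begin{enumerate}
\item $M*N=1$.
\item The pair is draconian, and every tight set with at least two elements
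has a splitting.
\item The pair is draconian and has a splitting tree.
\item The pair can be reduced to a pair on one element by repeatedly merging
two elements that are parallel in exactly one of the two matroids.
\end{enumerate}
If these conditions hold, then every sequence of such mergings can be
continued until one element is left.
\end{theorem}

We prove this theorem in Section~\ref{sec:one}.

\begin{example}
Let $E$ be the edge set of a bipartite graph without isolated vertices. Let
$\rk_M(X)$ and $\rk_N(X)$ be the numbers of left and right vertices covered by
$X$. Then~\eqref{eq:system} is the problem of completing a matrix of rank $1$.
The pair is draconian exactly when the graph is a tree, and then the tight
sets are the subtrees. Cutting a subtree at an inner vertex gives a splitting,
so $M*N=1$.
\end{example}

\begin{example}
In Example~\ref{ex:beta}, merging two elements amounts to a series or parallel
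reduction of $K$. So the equivalence of (1) and (4) specializes to Brylawski's
theorem~\cite{Bry}.
\end{example}

\begin{example}
Splittings into two parts do not suffice. Let $M$ be the direct sum of three
copies of the uniform matroid $U_{1,2}$, and let $N=U_{4,6}$. The tight sets
are the singletons, the three parallel classes of $M$, and $E$. We have
$M*N=1$, and the only splitting of $E$ has three parts.
\end{example}

Condition (4) implies that two simple matroids on more than one element never
have flip product $1$. This is the case $a=b=1$ of the following bound.

\begin{theorem}
\label{th:girth}
Let $(M,N)$ be a draconian pair with $n\geq2$, and let $a,b\geq0$ be integers.
Suppose that all circuits of $M$ have at least $a+2$ elements and all circuits
of $N$ have at least $b+2$ elements. Then
$$
M*N\geq\binom{a+b}{a}.
$$
\end{theorem}

\begin{example}
The bound is attained by $M=U_{a+1,n}$ and $N=U_{b+1,n}$, where $n=a+b+1$.
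Indeed, in a solution for a generic $w$, the vector $x$ exceeds its minimum on
$a$ elements and $y$ exceeds its minimum on $b$ elements. These two sets are
disjoint, since $G(x,y)$ has no multiple edges. The remaining element is the
one where $w$ is smallest. Each way of dividing the other $a+b$ elements into
two sets of sizes $a$ and $b$ gives one solution.
\end{example}

\section{Product formula}
\label{sec:product}

\begin{theorem}
\label{th:product}
Let $(M,N)$ be a square pair of loopless matroids, and let $X$ be a tight set.
Then the pairs $(M|X,N|X)$ and $(M_X,N_X)$ are square, and
$$
M*N=\bigl((M|X)*(N|X)\bigr)\cdot\bigl(M_X*N_X\bigr).
$$
\end{theorem}

Let us first describe the Bergman fan of $M_X$. By~\eqref{eq:trunc}, for
$Y\subseteq E\setminus X$ we have
\begin{equation}
\label{eq:merged}
\begin{aligned}
\rk_{M_X}(Y\cup\pt)&=\rk_M(Y\cup X)-\rk_M(X)+1,\\
\rk_{M_X}(Y)&=\min\bigl(\rk_M(Y),\ \rk_{M_X}(Y\cup\pt)\bigr).
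\end{aligned}
\end{equation}
We identify $\R^{\bar E}$ with the space of vectors in $\R^E$ that are
constant on $X$. For such a vector $x$, let
$$
F^-=\{e\in E\mid x_e>x_\pt\}\quad\textrm{and}\quad
F^+=\{e\in E\mid x_e\geq x_\pt\}.
$$

\begin{lemma}
\label{lem:merged_fan}
We have $x\in\Sigma_{M_X}$ if and only if $x\in\Sigma_M$ and $F^-$ is skew to
$X$ in $M$.

Suppose that $x$ is complete in $\Sigma_{M_X}$. Then the minor
$(M|F^+)/F^-$ is spanned by $X$, and its restriction to $X$ is $M|X$. For every
other layer of $x$, the minor of $M$ between the two adjacent flats has
rank~$1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:merged}, the flats of $M_X$ containing $\pt$ correspond to the
flats of $M$ containing $X$, and their ranks are smaller by $\rk_M(X)-1$. For
$Y\subseteq E\setminus X$, adding $\pt$ raises the rank in $M_X$ exactly when
$Y$ is skew to $X$ in $M$. In this case $Y$ has the same rank in both
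matroids, $\cl_M(Y)$ misses $X$, and adding an element $g\in E\setminus X$
raises the rank in $M_X$ exactly when $g\notin\cl_M(Y)$. So the flats of $M_X$
that miss $\pt$ are the flats of $M$ that are skew to $X$. Subsets of a set
skew to $X$ are skew to $X$, which gives the first claim.

If $x$ is complete, then consecutive flats in its chain differ in rank by $1$
in $M_X$. The same holds in $M$, with the exception that
$\rk_M(F^+)=\rk_M(F^-)+\rk_M(X)$. Since $F^-$ is skew to $X$, the remaining
claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
The first pair is square because $X$ is tight. The ranks of $M_X$ and $N_X$
add up to $(n+1)-(|X|+1)+2=|\bar E|+1$, so the second pair is square too.

Pick generic vectors $\bar w\in\R^{\bar E}$ and $v\in\R^X$, and extend $v$ to
$E$ by zeros. The vector $w(\eps)=\bar w+\eps v\in\R^E$ is generic for all
small $\eps>0$. Fix $e_0\in X$, and normalize all solutions by the condition
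$x_{e_0}=0$.

Consider two complete chains of flats whose layers form a tree. There is a
unique normalized pair $(x,y)$ that is constant on these layers and has sum
$w(\eps)$. It is an affine function of $\eps$. It is a solution with these
chains if and only if its values on the layers come in the right order, and
each of these inequalities either holds for all small $\eps>0$ or fails for
all small $\eps>0$. Thus, for small $\eps>0$, the solutions form exactly $M*N$
families
\begin{equation}
\label{eq:family}
(x+\eps u,\ y+\eps u'),\qquad x\in\Sigma_M,\quad y\in\Sigma_N,\quad
x+y=\bar w,\quad u+u'=v.
\end{equation}
We claim that the map sending a family to the two pairs $(u|_X,u'|_X)$ and
$(x,y)$ is a bijection onto the product of the solution sets of $(M|X,N|X)$
for $v$ and of $(M_X,N_X)$ for $\bar w$.

Let us check that the map takes values in this product. Restrict the
solution~\eqref{eq:family} to $X$, subtract the constant $\bar w_\pt$ from its
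second component, and divide by $\eps$. By Lemma~\ref{lem:local}(1), the
result is a normalized solution of $(M|X,N|X)$ for $v$. There are only
finitely many of these, so the result stays bounded as $\eps\to0$. Hence
$x|_X=0$, $y|_X=\bar w_\pt$, and $(u|_X,u'|_X)$ is a solution for $v$. By
Lemma~\ref{lem:tree}, the vector $u$ takes $\rk_M(X)$ different values on $X$.
On the other hand, by Lemma~\ref{lem:local}(3), the restriction of $u$ to
$F^+\setminus F^-$ lies in the Bergman fan of $(M|F^+)/F^-$. So $X$ has rank at
least $\rk_M(X)$ in this minor, that is, $F^-$ is skew to $X$.
Lemma~\ref{lem:merged_fan} gives $x\in\Sigma_{M_X}$. Similarly,
$y\in\Sigma_{N_X}$.

Conversely, let $(\xi,\eta)$ be a normalized solution for $v$, and let $(x,y)$
be a normalized solution for $\bar w$. All four vectors are complete. We need
to show that there is exactly one family~\eqref{eq:family} with these $x,y$
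and with $u|_X=\xi$, $u'|_X=\eta$.

By Lemmas~\ref{lem:merged_fan} and~\ref{lem:local}(2),(3), a vector $u$ with
$u|_X=\xi$ satisfies $x+\eps u\in\Sigma_M$ for small $\eps>0$ if and only if
\begin{itemize}
\item on the layer of $x$ containing $X$, it is the unique extension of $\xi$
to the Bergman fan of $(M|F^+)/F^-$, and
\item on each other layer of $x$, it is constant.
\end{itemize}
The same applies to $u'$. Now consider the tree $G(x,y)$ with the edge set
$\bar E$. We have one unknown constant for each vertex other than the two ends
of the edge $\pt$, and one equation $u_g+u'_g=0$ for each edge $g\ne\pt$.
Moving along the tree away from $\pt$, the equation of each edge determines
the constant at its far end. So there is exactly one choice of $(u,u')$, as
needed.
\end{proof}

\begin{lemma}
\label{lem:merge_draconian}
Let $(M,N)$ be draconian, and let $X$ be tight. Then $(M_X,N_X)$ is draconian.
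If $X'$ is a tight set disjoint from $X$, then $M_X|X'=M|X'$ and
$N_X|X'=N|X'$.
\end{lemma}

\begin{proof}
Let $Y\subseteq E\setminus X$. By~\eqref{eq:merged}, the surplus of $Y\cup\pt$
in the merged pair is $\sigma(Y\cup X)\geq0$. Suppose that $Y$ is nonempty. If
merging preserves both ranks of $Y$, then it preserves the surplus. Otherwise
$\pt$ lies in the closure of $Y$ in one of the merged matroids. Then the new
surplus of $Y$ is at least that of $Y\cup\pt$.

For the second claim, put $c_M=\rk_M(X)+\rk_M(X')-\rk_M(X\cup X')\geq0$, and
define $c_N$ in the same way. We have $0\leq\sigma(X\cup X')=1-c_M-c_N$, so
$c_M\leq1$. By submodularity, $\rk_M(Y\cup X)\geq\rk_M(Y)+\rk_M(X)-1$ for all
$Y\subseteq X'$. Thus~\eqref{eq:trunc} does not change the rank of $Y$. The
same holds for $N$.
\end{proof}

We can therefore merge several disjoint tight sets one after another.

\begin{corollary}
\label{cor:partition}
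Let $(M,N)$ be draconian, and let $X_1,\dots,X_t$ be a partition of $E$ into
tight sets. Merging all of them gives a draconian pair $(M',N')$ on
$\{1,\dots,t\}$, and
$$
M*N=(M'*N')\prod_{i=1}^t(M|X_i)*(N|X_i).
$$
For a nonempty set $Z\subseteq\{1,\dots,t\}$, we have
\begin{equation}
\label{eq:partition_rank}
\rk_{M'}(Z)=\min_{S\supseteq Z}\Bigl(\rk_M(X_S)-\sum_{i\in S}(\rk_M(X_i)-1)\Bigr),
\quad\textrm{where }X_S=\bigcup_{i\in S}X_i,
\end{equation}
and similarly for $N'$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:merge_draconian}, the restrictions to $X_i$ are unchanged
when its turn comes. So the first formula follows from
Theorem~\ref{th:product}. Iterating~\eqref{eq:trunc}, we find that
$\rk_{M'}(Z)$ is the minimum of
$\rk_M(X_{Z\cup S})-\sum_{i\in S}(\rk_M(X_i)-1)$ over all $S$. Replacing $S$
by $Z\cup S$ does not increase this expression.
\end{proof}

\section{Irreducible pairs}
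\label{sec:irreducible}

\begin{definition}
A draconian pair is {\it irreducible\/} if its only tight sets are the
singletons and $E$.
\end{definition}

The two summands in the next inequality are two of the terms in the recursions
of~\cite{CGG,CDG}. We give a direct proof.

\begin{lemma}
\label{lem:branch}
Let $(M,N)$ be a square pair of loopless matroids, and let $e$ be a coloop in
neither of them. Then
$$
M*N\geq(M/e)*(N\setminus e)+(M\setminus e)*(N/e).
$$
\end{lemma}

\begin{proof}
Both pairs on the right are square. Fix a generic $w'\in\R^{E\setminus e}$, and
extend it to $w\in\R^E$ by a very large coordinate $w_e$. Then $w$ is generic.

Let $(x',y')$ be one of the finitely many solutions of $(M/e,N\setminus e)$
for $w'$. By Lemma~\ref{lem:local}(2), we can extend $y'$ to $y\in\Sigma_N$ so
that $y_e$ is one of the values of $y'$. Extend $x'$ by $x_e=w_e-y_e$. This
coordinate is larger than all others. The nonempty sets $\{f\mid x_f\geq t\}$
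are then of the form $F\cup e$, with $F$ a flat of $M/e$, so $x\in\Sigma_M$.
Thus $(x,y)$ is a solution for $w$, and different pairs $(x',y')$ give
different solutions.

In these solutions, $e$ is alone in its layer of $x$ but not in its layer of
$y$. The symmetric construction for $(M\setminus e,N/e)$ gives solutions with
the opposite property.
\end{proof}

\begin{lemma}
\label{lem:minors}
Let $(M,N)$ be irreducible with $n\geq3$, and let $e\in E$. Then $e$ is a
coloop in neither matroid, and both pairs $(M/e,N\setminus e)$ and
$(M\setminus e,N/e)$ are draconian.
\end{lemma}

\begin{proof}
If $e$ were a coloop of $M$ or $N$, then $E\setminus e$ would be tight. If $e$
were parallel to an element $f$ in $M$ or $N$, then $\{e,f\}$ would be tight.
Both are excluded by irreducibility. In particular, the two minors form square
pairs.

Let $Y\subseteq E\setminus e$ be nonempty. Its surplus in $(M/e,N\setminus e)$
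equals $\sigma(Y)$ if $e\notin\cl_M(Y)$, and $\sigma(Y)-1$ otherwise. In the
second case $|Y|\geq2$, so $\sigma(Y)\geq1$. The other pair is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zero}]
Let $(x,y)$ be a solution for a generic $w$. A nonempty set $X$ of edges of
the tree $G(x,y)$ covers at least $|X|+1$ vertices. It meets at most
$\rk_M(X)$ layers of $x$ and at most $\rk_N(X)$ layers of $y$. Hence
$\sigma(X)\geq0$.

For the converse we use induction on $n$. If $n\leq2$, then one matroid has
rank $1$ and the other is free, so $M*N=1$. Let $n\geq3$. If there is a tight
set $X$ with $2\leq|X|<n$, apply Theorem~\ref{th:product} and
Lemma~\ref{lem:merge_draconian}. Otherwise apply Lemmas~\ref{lem:branch}
and~\ref{lem:minors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:girth}]
We use induction on $a+b$. If $a=0$ or $b=0$, the claim is
Theorem~\ref{th:zero}. Let $a,b\geq1$, and choose a minimal tight set $X$ with
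at least two elements. Since both matroids are simple, $|X|\geq3$. By
Theorem~\ref{th:product}, Lemma~\ref{lem:merge_draconian}, and
Theorem~\ref{th:zero}, we have $M*N\geq(M|X)*(N|X)$. So we may assume that the
pair is irreducible and $n\geq3$.

Pick any $e\in E$. Contraction decreases the size of a smallest circuit by at
most $1$, and deletion does not decrease it. By Lemmas~\ref{lem:branch}
and~\ref{lem:minors} and the induction hypothesis,
$$
M*N\geq\binom{a+b-1}{a-1}+\binom{a+b-1}{a}=\binom{a+b}{a}.\qedhere
$$
\end{proof}

\section{Pairs with one solution}
\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Two elements that are parallel in exactly one of the matroids form a tight
set, and the restriction to this set has flip product $1$. By
Theorem~\ref{th:product}, merging them preserves the flip product. So (4)
implies (1).

Suppose that $M*N=1$ and $n\geq2$. By Theorem~\ref{th:zero}, the pair is
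draconian. By Theorem~\ref{th:girth} with $a=b=1$, some two elements are
parallel in one of the matroids. They are not parallel in both, since their
surplus would be negative. So a merging is available at every stage. This
shows that (1) implies (4), and it proves the last claim of the theorem.

Let us show that (1) implies (2). By Theorem~\ref{th:product}, the restriction
to any tight set has flip product $1$. Thus it is enough to find a splitting
of $E$ when $n\geq2$. Choose a partition of $E$ into $t\geq2$ tight sets
$X_1,\dots,X_t$ with $t$ as small as possible. Such partitions exist, because
singletons are tight. The pair $(M',N')$ of Corollary~\ref{cor:partition} has
flip product $1$, so it has two parallel elements, say in $N'$.
By~\eqref{eq:partition_rank}, there is a set $S$ with $|S|\geq2$ such that
$$
\rk_N(X_S)=1+\sum_{i\in S}(\rk_N(X_i)-1).
$$
Since $\rk_N(X_i)-1-|X_i|=-\rk_M(X_i)$ for all $i$, we obtain
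$$
0\leq\sigma(X_S)=\rk_M(X_S)-\sum_{i\in S}\rk_M(X_i)\leq0.
$$
Hence $X_S$ is tight, and the sets $X_i$, $i\in S$, are skew in $M$. If $S$
were a proper subset of $\{1,\dots,t\}$, then replacing these sets by $X_S$
would give a partition into fewer tight sets, still at least two. So
$X_1,\dots,X_t$ is a splitting of $E$.

Clearly, (2) implies (3). Finally, let us deduce (1) from (3) by induction on
$n$, the case $n=1$ being trivial. Let $X_1,\dots,X_t$ be the children of the
root. We may assume that they are skew in $M$. The restrictions to the $X_i$
have flip product $1$ by induction. By~\eqref{eq:partition_rank}, the matroid
$M'$ has rank $t$. So $M'$ is free, $N'$ is loopless of rank $1$, and
$M'*N'=1$. Now Corollary~\ref{cor:partition} gives $M*N=1$.
\end{proof}

\begin{corollary}
Given rank oracles for a square pair $(M,N)$, one can decide in polynomial
time whether $M*N=1$.
\end{corollary}

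\begin{proof}
If there is a loop, then $M*N=0$. Otherwise merge elements as in
Theorem~\ref{th:one}(4), in any order, for as long as possible. We only need
to compute ranks in the current pair. Regard its elements as classes of
elements of $E$. Each merging truncates one of the two matroids once, along
the union of two classes. If $M$ has been truncated along $Z_1,\dots,Z_k$,
then by~\eqref{eq:trunc} the current rank of a set $Y\subseteq E$ is
$$
\min_{S\subseteq\{1,\dots,k\}}
\Bigl(\rk_M\Bigl(Y\cup\bigcup_{i\in S}Z_i\Bigr)-|S|\Bigr).
$$
This is the minimum of a submodular function of $S$, which can be found in
polynomial time~\cite{GLS}.
\end{proof}

\begin{corollary}
Let $L,L'\subseteq\C^E$ be subspaces with $\dim L+\dim L'=n+1$, and let
$\lambda$ be generic. If the system~\eqref{eq:system} has a unique solution up
to scaling, then it can be solved in $n-1$ steps of the following kind. Find
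two coordinates $e,f$ that are proportional on one of the two current
subspaces, and cut the other subspace by the linear equation that results from
dividing $x_ey_e=\lambda_e$ by $x_fy_f=\lambda_f$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:linear}, the matroids of $L$ and $L'$ have flip product
$1$. Take a sequence of mergings as in Theorem~\ref{th:one}(4), and at each
step choose elements $e$ and $f$ from the two merged classes. These pairs are
the edges of a spanning tree on $E$. So the $n-1$ ratios
$\lambda_e/\lambda_f$ are independent generic parameters.

Suppose that the current subspaces contain the solution and realize the
current matroids, and that, say, $x_e=c\,x_f$ on the first subspace. Then the
solution satisfies $c\,\lambda_f\,y_e=\lambda_e\,y_f$. The constant $c$ depends
only on the earlier ratios, so this equation is a generic combination of $y_e$
and $y_f$. Imposing it on the second subspace realizes the principal
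truncation along $\{e,f\}$. After $n-1$ steps both subspaces are lines.
\end{proof}

\section{Larger values}
\label{sec:larger}

We have seen that an irreducible pair with flip product $1$ has at most two
elements. In Example~\ref{ex:beta}, irreducible pairs come from $3$-connected
matroids, and Oxley~\cite{Ox2} proved that only finitely many of those have a
given beta invariant. This finiteness does not extend to flip products.

\begin{proposition}
For every $t\geq2$, there is an irreducible pair on $2t+1$ elements with flip
product $2$.
\end{proposition}

\begin{proof}
Let $E=\{e,a_1,b_1,\dots,a_t,b_t\}$, with indices taken modulo $t$. Let $M$
and $N$ be the matroids of the spaces
$$
L=\{x\mid x_{a_i}+x_{b_i}=x_e\textrm{ for all }i\},\qquad
L'=\{y\mid y_{b_i}+y_{a_{i+1}}=y_e\textrm{ for all }i\}.
$$
Both have rank $t+1$, so the pair is square. Arrange $a_1,b_1,\dots,a_t,b_t$
in a cycle. Suppose that a nonempty set $Y\subseteq E\setminus e$ contains $p$
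pairs $\{a_i,b_i\}$ and $q$ pairs $\{b_i,a_{i+1}\}$. Then
$$
\sigma(Y\cup e)=|Y|-p-q,\qquad
\sigma(Y)=|Y|-1-\max(p-1,0)-\max(q-1,0).
$$
The first number is positive unless $Y$ is the whole cycle. The second is
positive if $|Y|\geq2$, because $p,q\leq|Y|/2$. So the pair is irreducible,
and $M*N\geq2$ by Theorem~\ref{th:girth}.

Now consider the system~\eqref{eq:system} with the normalization $x_e=1$. It
gives
$$
x_{a_{i+1}}=\frac{\lambda_{a_{i+1}}}{\lambda_e-\lambda_{b_i}/(1-x_{a_i})}.
$$
Thus a solution is determined by $x_{a_1}$, which is a fixed point of a
M\"obius transformation. This transformation is not the identity, since there
are only finitely many solutions. By Theorem~\ref{th:linear}, we get
$M*N\leq2$.
\end{proof}

Jackson and Owen~\cite{JO} conjectured that a minimally rigid graph with $v$
vertices has at least $2^{v-3}$ complex realizations. By
Example~\ref{ex:laman}, this says that $M*M\geq2^{r-1}$ for its cycle matroid
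$M$, where $r=\rk M$. The inequality makes sense for every matroid with
$M*M>0$, but it is false in this generality.

\begin{proposition}
For every $t\geq1$, there is a binary matroid $M$ of rank $r=3t+1$ on $2r-1$
elements such that $M*M=6^t$, whereas $2^{r-1}=8^t$.
\end{proposition}

\begin{proof}
Let $K$ be the matroid of the $8$ points of the affine space $\mathbb{F}_2^3$.
It equals its own dual, and its characteristic polynomial is
$z^4-8z^3+28z^2-42z+21$. So $\beta(K)=6$. Deleting a point gives the dual Fano
matroid $F_7^*$, of rank $4$. By~\eqref{eq:beta}, we have $F_7^**F_7^*=6$.

Let $M^{(t)}$ be the parallel connection of $t$ copies of $F_7^*$ at a common
element. It is binary, of rank $3t+1$, on $6t+1$ elements. The ground set $X$
of one copy is tight for the pair $(M^{(t)},M^{(t)})$. For $t\geq2$,
formula~\eqref{eq:merged} shows that merging $X$ gives $M^{(t-1)}$. Now apply
Theorem~\ref{th:product}.
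\end{proof}

These matroids are not graphic, so they do not contradict the conjecture for
graphs. They show that it cannot be deduced from the matroid axioms and the
draconian condition alone. We do not know the minimal positive value of $M*M$
among all matroids of a given rank.

\section{Appendix: Local structure of Bergman fans}

We collect here three well-known facts, with their short proofs.

\begin{lemma}
\label{lem:local}
Let $M$ be a loopless matroid on $E$.
\begin{enumerate}
\item If $x\in\Sigma_M$ and $X\subseteq E$ is nonempty, then
$x|_X\in\Sigma_{M|X}$.
\item If $X$ spans $M$, then every $\xi\in\Sigma_{M|X}$ extends to a vector
$x\in\Sigma_M$ with the same set of values. If $\xi$ is complete, then it has
no other extension in $\Sigma_M$.
\item Let $x\in\Sigma_M$ have the chain of flats
$\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_k=E$, and let
$u\in\R^E$. For small $\eps>0$, we have $x+\eps u\in\Sigma_M$ if and only if,
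for every $i$, the restriction of $u$ to $F_i\setminus F_{i-1}$ lies in the
Bergman fan of $(M|F_i)/F_{i-1}$. When this minor has rank $1$, the condition
says that $u$ is constant on $F_i\setminus F_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The intersection of a flat of $M$ with $X$ is a flat of $M|X$.

(2) Define $x$ by the condition that $\{e\mid x_e\geq t\}$ is the closure in
$M$ of $\{e\in X\mid\xi_e\geq t\}$, for all $t$. It has the required
properties. If $\xi$ is complete, then any extension in $\Sigma_M$ has the
same $\rk M$ values as $\xi$. Its $i$-th flat has rank $i$ and contains the
$i$-th flat of $\xi$, which also has rank $i$. So the former is the closure of
the latter.

(3) For small $\eps>0$, the upper level sets of $x+\eps u$ are the sets
$$
F_{i-1}\cup\{e\in F_i\setminus F_{i-1}\mid u_e\geq t\}.
$$
A set between $F_{i-1}$ and $F_i$ is a flat of $M$ exactly when its difference
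with $F_{i-1}$ is a flat of $(M|F_i)/F_{i-1}$. This minor is loopless, so in
rank $1$ its only flats are the empty set and the whole layer.
\end{proof}

\end{document}
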